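\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

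\title{Exact decay rate of density waves in the zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay of the dynamic structure factor $S(k,t)$ of the symmetric constant-rate zero-range process on $\Z$, a diffusive system whose diffusion coefficient $D$ depends on the density. For every density and every wavenumber $k\neq0$, we compute the limit of $t^{-1/2}\log S(k,t)$. As $k\to0$, we prove that the decay exponent is equivalent to $\min_{n\geq1}\{Dk^2t/n+(n-1)\log(1/|k|)\}$, uniformly over all times. This settles, for this model, the question of how the rate of the diffusion cascade depends on the wavenumber. The proofs rest on an exact identification of $S(k,t)$ with the density of a random walk on the circle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The zero-range process was introduced by Spitzer \cite{Spi70}. In its simplest version, each nonempty site of $\Z$ sends a particle to each of its two neighbours at rate $1$. On large scales, the density solves a nonlinear heat equation with diffusion coefficient $D(\rho)=(1+\rho)^{-2}$, see \cite{KL99}. The relaxation of a weak density wave of wavenumber $k$ is described by the dynamic structure factor $S(k,t)$, the Fourier transform of the equilibrium two-point function. Linearized hydrodynamics predicts that it decays as $e^{-Dk^2t}$.

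\medskip
Delacr\'etaz \cite{Del20} argued that this prediction fails at late times in a generic diffusive system. The nonlinearity can split the wave into $n$ waves of wavenumber $k/n$, whose product decays only as $e^{-Dk^2t/n}$. Larger and larger values of $n$ should take over, leading to a stretched exponential of the type $e^{-\sqrt{Dk^2t}}$. This mechanism is called the diffusion cascade, or diffuson cascade.

The rate of the decay has remained unclear. The argument of \cite{Del20} is perturbative, and in one dimension it loses control at times of order $k^{-4}\log(1/|k|)$. Raj, Glorioso, Gopalakrishnan and Oganesyan \cite{RGGO24} simulated a one-dimensional lattice gas and observed a decay $e^{-C\sqrt t}$, but with a rate $C$ that appeared not to depend on $k$. They left the discrepancy open, and proposed to look for models where the cascade can be controlled analytically.

\medskip
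In this article we compute the rate exactly for the zero-range process. We show that the limit
\[
\Gamma(k)=-\lim_{t\to\infty}t^{-1/2}\log S(k,t)
\]
exists at every density and every $k\neq0$, and we give a formula for it (Theorem \ref{thm:rate}). It depends on $k$, and
\begin{equation}\label{eq:smallk}
\Gamma(k)\sim 2|k|\sqrt{D\log(1/|k|)}\qquad\text{as }k\to0.
\end{equation}
We also describe the whole crossover at small $k$ (Theorem \ref{thm:cascade}). The states made of $n=1,2,3,\dots$ waves dominate one after the other, and a single formula holds from the hydrodynamic regime up to arbitrarily large times, beyond the range of perturbation theory. Our results concern this one model. Their expected scope is discussed in Section \ref{sec:further}.

\medskip
The difficulty is that $S(k,t)$ is an oscillating sum which is exponentially smaller than its terms. The main idea is to remove the cancellations by reading this sum as a probability. Up to an explicit factor, it is the density at one point of a random walk on the circle with independent jumps (Proposition \ref{prop:walk}). The cascade then becomes a large deviation event, in which the walk covers a distance of order $k$ by making several jumps.

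\subsection*{Relaxation in diffusive systems and exact formulas}
Rigorous results on relaxation in nonlinear conservative systems mostly concern polynomial scales. The variance of local functions decays as $t^{-d/2}$ for zero-range processes \cite{JLQY99} and for non-gradient exclusion processes \cite{GY25}. Quantitative homogenization gives the two-point function of certain non-gradient systems up to a polynomial error \cite{GMN24}. Such estimates do not detect the quantities studied here.

In the physics literature, the singularities in frequency that accompany the cascade are studied in \cite{GLPS24}. Stretched exponentials caused by rare empty regions are discussed in \cite{MDGV25}, for observables that do not couple to the density. A much older relative is de Gennes' computation of the scattering function of a Gaussian polymer chain \cite{dG67}. We are not aware of an earlier exact computation of $\Gamma(k)$ for a lattice gas.

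\medskip
We use two known ingredients. The first is the classical correspondence between the zero-range process and the gaps of the symmetric simple exclusion process (SSEP), see for instance \cite{Kip86}. The second is a Fredholm determinant formula for the height function of the SSEP, due to Imamura, Mallick and Sasamoto \cite{IMS21} and recorded below as Theorem \ref{thm:IMS}. It extends the work of Derrida and Gerschenfeld \cite{DG09}. These references obtain the asymptotics of the determinant at a given macroscopic position, which is not precise enough to evaluate its Fourier transform. The new step is to show that the determinant, as a function of the position, gives the characteristic function of an infinitely divisible law.

\subsection*{Outline}
In Section \ref{sec:walk} we define the model and the random walk, and state the identity that relates them. Section \ref{sec:main} contains the main results and some further directions. The identity is proved in Section \ref{sec:identity}. We estimate the density of the walk for small $k$ in Section \ref{sec:long}, and for fixed $k$ in Section \ref{sec:rate}. A computation of traces is postponed to Appendix \ref{app:traces}.

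\section{The structure factor as the law of a random walk}\label{sec:walk}

\subsection{The zero-range process}
Fix a density $\rho>0$ and set
\[
\sigma=\frac1{1+\rho},\qquad \chi=\rho(1+\rho),\qquad D=\sigma^2,\qquad \eps(q)=|1-e^{\I q}|^2=2-2\cos q.
\]

\begin{definition}\label{def:zrp}
The zero-range process $(\zeta_j(t))_{j\in\Z}$ takes values in $\Z_{\geq0}^{\Z}$. Each ordered pair $(j,j\pm1)$ carries an independent Poisson clock of rate $1$. When it rings, one particle moves from $j$ to $j\pm1$, provided that $\zeta_j\geq1$. We start from the reversible product measure with marginals $\P(\zeta_j=n)=\sigma(1-\sigma)^n$, which have mean $\rho$ and variance $\chi$. The dynamic structure factor is
\[
S(k,t)=\sum_{j\in\Z}e^{\I kj}\operatorname{Cov}\big(\zeta_j(t),\zeta_0(0)\big),\qquad k\in[-\pi,\pi].
\]
\end{definition}

The variable $\zeta_j(t)$ is independent of $\zeta_0(0)$ unless the bonds between $0$ and $j$ ring in succession before time $t$. Hence the series converges absolutely, and $S(\cdot,t)$ is continuous. It is even by reflection symmetry.

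\begin{lemma}\label{lem:convex}
For each $k$, the function $t\mapsto S(k,t)$ is completely monotone, and in particular log-convex. Moreover $S(k,0)=\chi$ and $S(k,t)\geq\chi e^{-D\eps(k)t}$.
\end{lemma}
\begin{proof}
Let $F_L=L^{-1/2}\sum_{j=1}^Le^{\I kj}(\zeta_j-\rho)$, and let $P_t$ be the semigroup. Then $\langle F_L,P_tF_L\rangle\to S(k,t)$ as $L\to\infty$. By reversibility, these functions of $t$ are Laplace transforms of positive measures of mass $\chi$. The first moment of such a measure is the Dirichlet form of $F_L$, which tends to $(1-\sigma)\eps(k)=\chi D\eps(k)$. The lower bound follows from Jensen's inequality.
\end{proof}

\subsection{A random walk on the circle}
The jump rates of the walk are defined in terms of Gaussian loops in the plane. Let $\gamma(z,z')=\pi^{-1}e^{-|z-z'|^2}$ for $z,z'\in\C$.

\begin{definition}\label{def:loop}
Let $n\geq1$ and $0<|q|\leq\pi$. The twisted loop is the random vector $(z_1,\dots,z_n)\in\C^n$ with density
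\begin{equation}\label{eq:loop}
\eps(q)\,\gamma(z_1,z_2)\cdots\gamma(z_{n-1},z_n)\,\gamma(z_n,e^{\I q}z_1).
\end{equation}
For $t>0$, we denote by $p_{n,t}(q)$ the probability that $\max_i|z_i|^2>t$.
\end{definition}

\begin{lemma}\label{lem:loop}
The function \eqref{eq:loop} is a probability density, and
\begin{equation}\label{eq:pbounds}
e^{-t\eps(q)/n}\leq p_{n,t}(q)\leq n\,e^{-t\eps(q)/n}.
\end{equation}
For fixed $n$ and $s\neq0$, we have $p_{n,t}(s/\sqrt t)\to e^{-s^2/n}$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:loop} over $z_2,\dots,z_n$ gives $\frac{\eps(q)}{\pi n}e^{-\eps(q)|z_1|^2/n}$. So the total mass is $1$, and $|z_1|^2$ is exponential with mean $n/\eps(q)$. The density is invariant under $(z_1,\dots,z_n)\mapsto(z_2,\dots,z_n,e^{\I q}z_1)$. Thus all the $|z_i|^2$ have the same law, which gives \eqref{eq:pbounds}.

Given $z_1$, the loop is a Gaussian bridge from $z_1$ to $e^{\I q}z_1$. Hence $\E|z_i-z_1|^2\leq n+\eps(q)\E|z_1|^2=2n$. For $q=s/\sqrt t$, the variables $\max_i|z_i|^2/t$ and $|z_1|^2/t$ therefore have the same limit in law, which is exponential with mean $n/s^2$.
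\end{proof}

\begin{definition}\label{def:walk}
For $0<w<1$ and $t>0$, let
\begin{equation}\label{eq:nu}
\nu(q)=\frac1{2\pi\eps(q)}\sum_{n\geq1}\frac{w^n}{n}\,p_{n,t}(q),\qquad 0<|q|\leq\pi.
\end{equation}
Let $Q$ be the position at time $1$ of the symmetric pure jump process on $\R$ that makes jumps of size $q$ at rate $\nu(q)\,dq$. Equivalently,
\[
\E\,e^{\I xQ}=\exp\Big(-\int_{-\pi}^{\pi}(1-\cos qx)\,\nu(q)\,dq\Big),\qquad x\in\R.
\]
For $0<w\leq1$, we also set
\begin{equation}\label{eq:Delta}
\Delta=\exp\Big(-\sum_{n\geq1}\frac{w^n}{n}\int_{-\pi}^{\pi}\frac{1-p_{n,t}(q)}{\eps(q)}\,\frac{dq}{2\pi}\Big).
\end{equation}
\end{definition}

Note that $t$ is a parameter of the jump rates. The function $\nu$ is even and is $O(q^{-2})$, so $Q$ is well defined. Since $4q^2/\pi^2\leq\eps(q)\leq q^2$, the lower bound in \eqref{eq:pbounds} gives
\begin{equation}\label{eq:dom}
0\leq\frac{1-p_{n,t}(q)}{\eps(q)}\leq\min\Big(\frac tn,\frac{\pi^2}{4q^2}\Big).
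\end{equation}
The integral in \eqref{eq:Delta} is thus at most $C\sqrt{t/n}$, so that $e^{-Cw\sqrt t}\leq\Delta\leq1$.

\subsection{The identification}
To a wavenumber $0<|k|\leq\pi$ we associate $w\in(0,1]$ and $\varphi\in(-\pi,\pi]$ through
\begin{equation}\label{eq:wphi}
1-\sigma+\sigma e^{\I k}=\sqrt{1-w}\;e^{\I\varphi},\qquad\text{so that}\qquad w=\sigma(1-\sigma)\eps(k).
\end{equation}
The value $w=1$ occurs only for $\rho=1$ and $|k|=\pi$, and we then set $\varphi=0$.

\begin{proposition}\label{prop:walk}
Let $t>0$ and $0<|k|\leq\pi$. If $w<1$, then $Q$ modulo $2\pi$ has a continuous density $f$, and
\[
S(k,t)=\frac{2\pi}{\sigma}\,\Delta\,f(\varphi).
\]
If $w=1$, then $S(k,t)=\Delta/\sigma$.
\end{proposition}

The proof is given in Section \ref{sec:identity}.

\begin{remark}
For small $k$ we have $\varphi\approx\sigma k$ and $w\approx\sigma(1-\sigma)k^2$. If the walk reaches $\varphi$ in a single jump, drawn from the term $n=1$ of \eqref{eq:nu}, the contribution to $S(k,t)$ is about $we^{-t\varphi^2}/(\sigma\varphi^2)\approx\chi e^{-Dk^2t}$. This is linearized hydrodynamics. The cascade comes from the trajectories with several jumps.
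\end{remark}

\section{Main results}\label{sec:main}

\subsection{The cascade and its rate}
Our first result concerns long waves. Let
\[
H(k,t)=\min_{n\in\{1,2,\dots\}}\Big\{\frac{Dk^2t}{n}+(n-1)\log\frac1{|k|}\Big\}.
\]

\begin{theorem}\label{thm:cascade}
For each $\rho>0$ there exist $C,k_0>0$ such that, for $0<|k|\leq k_0$ and all $t>0$,
\[
\Big|\log\frac{\chi}{S(k,t)}-H(k,t)\Big|\leq C\,\frac{\log\log(1/|k|)}{\log(1/|k|)}\,H(k,t).
\]
\end{theorem}

The minimum is attained at $n$ when $n(n-1)\leq Dk^2t/\log(1/|k|)\leq n(n+1)$. In particular, the exponent $Dk^2t$ is correct until $Dk^2t\approx2\log(1/|k|)$, and no longer.

\begin{proof}
We may assume $k>0$. Write $\ell=\log(1/k)$ and $\tau=Dk^2t$. For $\tau\geq\ell$, Proposition \ref{prop:long} below shows that $\log(\Delta f(\varphi))=-H\,(1+O(\ell^{-1}\log\ell))$. Since $H\geq\ell$ in this range, the claim follows from Proposition \ref{prop:walk}.

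For $\tau\leq\ell$ we have $H=\tau$. By Lemma \ref{lem:convex}, $\log(\chi/S)$ is a concave function of $\tau$ that vanishes at $0$ and is at most $\tau$. At $\tau=\ell$ it is at least $\ell-C\log\ell$. It is therefore at least $\tau(1-C\ell^{-1}\log\ell)$ on $[0,\ell]$.
\end{proof}

We now fix the wavenumber. Let $\Li_r(x)=\sum_{n\geq1}x^n/n^r$. With $w$ as in \eqref{eq:wphi}, set $\beta=\log(1/w)$ and
\begin{equation}\label{eq:Lambda}
\Lambda(y)=\frac1{2\sqrt\pi}\int_0^{|y|}(|y|-u)\,\Li_{1/2}\big(we^{u^2/4}\big)\,du,\qquad
\Lambda^*(u)=\max_{|y|\leq2\sqrt\beta}\{yu-\Lambda(y)\}.
\end{equation}
The function $\Lambda$ is finite for $|y|\leq2\sqrt\beta$, because $\Li_{1/2}(e^{-r})=O(r^{-1/2})$ as $r\to0$.

\begin{theorem}\label{thm:rate}
For all $\rho>0$ and $0<|k|\leq\pi$, we have $t^{-1/2}\log S(k,t)\to-\Gamma(k)$ as $t\to\infty$, where
\begin{equation}\label{eq:Gamma}
\Gamma(k)=\frac{\Li_{3/2}(w)}{\sqrt\pi}+\min_{q\in\R}\Big\{\Lambda^*(\varphi-q)+4\sqrt\beta\,\big|\sin(q/2)\big|\Big\}.
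\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:walk}, it suffices to find the asymptotics of $\Delta$ and of $f(\varphi)$. They are given by Lemma \ref{lem:Delta} and Proposition \ref{prop:ldp}. When $w=1$, only $\Delta$ is present and the minimum in \eqref{eq:Gamma} is zero.
\end{proof}

Letting $t\to\infty$ in Theorem \ref{thm:cascade} gives \eqref{eq:smallk}.

\begin{remark}\label{rem:condensation}
The two terms in the minimum describe two mechanisms. The term $\Lambda^*$ is the cost of order $\sqrt t$ jumps, each of size of order $t^{-1/2}$. The other term is the cost of one macroscopic jump $q$. Such a jump uses terms of \eqref{eq:nu} with $n$ of order $\sqrt t$, and $\eps(q)/n$ is the energy of Bethe's bound state of $n$ magnons \cite{Bet31}.

The second mechanism does occur. Fix $k$ and let $\rho\to0$. Then $\beta=\log(1/\rho)+O(1)$ and $\Lambda(2\sqrt\beta)=O(1/\beta)$, so that $\Lambda^*(u)=2\sqrt\beta|u|+o(1)$ uniformly in $u$. Hence
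\[
\Gamma(k)=4\sqrt{\log(1/\rho)}\,|\sin(k/2)|+o(1),
\]
and the choice $q=0$ is not optimal.
\end{remark}

\begin{remark}
By Lemma \ref{lem:convex}, $S(k,t)=\int e^{-Et}\,\Sigma_k(dE)$ for a positive measure $\Sigma_k$ on $[0,\infty)$. By de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT87}, Theorem \ref{thm:rate} is equivalent to $\log\Sigma_k([0,E])\sim-\Gamma(k)^2/(4E)$ as $E\to0$.
\end{remark}

\subsection{Further directions}\label{sec:further}
The function $\Gamma$ is specific to the model, but $H$ involves only the diffusion coefficient. This suggests the following.

\begin{conjecture}
Theorem \ref{thm:cascade} holds for symmetric nearest-neighbour zero-range processes on $\Z$ with analytic diffusion coefficient, at every density where $D'(\rho)\neq0$.
\end{conjecture}

Hard rods on the lattice and the facilitated exclusion process are also obtained from the SSEP by a change of coordinates. We expect Proposition \ref{prop:walk} to hold for them with other values of $w$ and $\varphi$. Our method does not apply to the lattice gas simulated in \cite{RGGO24}, nor to higher dimensions.

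\subsection{Notations}
The letters $c,C$ denote positive constants that may change from line to line. In Section \ref{sec:long} they depend only on $\rho$. In Section \ref{sec:rate} they may depend on every parameter except $t$. Contour integrals include the factor $1/(2\pi\I)$.

The jumps of the walk form a Poisson process of intensity $\nu$. We write $Q^r$ for the symmetric sum of the jumps with $|q|\leq r$. The rescaled variable $Y=\sqrt t\,Q$ has jump intensity
\[
M(s)=t^{-1/2}\nu(s/\sqrt t),\qquad 0<|s|\leq\pi\sqrt t.
\]

\subsection{A formula for the exclusion process}
Consider the SSEP on $\Z$ with jump rate $1$ in each direction, started from the Bernoulli product measure of density $\sigma$. Label the particles in increasing order, with $X_0(0)\leq0<X_1(0)$, and let
\[
N(x,t)=\max\{j:X_j(t)\leq x\}.
\]
Thus $N(0,t)$ is the net number of jumps from $1$ to $0$ up to time $t$, and $N(x,t)-N(x-1,t)$ is the occupation of site $x$. This is the height function of \cite{IMS21}.

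\begin{theorem}[{Special case of \cite[Theorem 1.1]{IMS21}}]\label{thm:IMS}
For $x\geq0$, let $K_x$ be the operator on a small circle around $0$ with kernel
\[
K_x(\xi,\xi')=\frac{\xi^{x}\,e^{t(\xi+1/\xi-2)}}{\xi\xi'+1-2\xi'}.
\]
For $\lambda\in\R$, set $\omega=\sigma(1-\sigma)(e^\lambda+e^{-\lambda}-2)$. Then
\[
\E\,e^{\lambda N(\pm x,t)}=\big(1-\sigma+\sigma e^{\pm\lambda}\big)^{x}\,\det(1+\omega K_x).
\]
\end{theorem}

The variable $|N(x,t)|$ is bounded by $|x|$ plus a Poisson variable. Both sides are therefore entire in $\lambda$, and the formula holds for $\lambda\in\C$.

\section{Proof of the identification}\label{sec:identity}

We first express the two-point function through the height function.

\begin{lemma}\label{lem:gaps}
For all $j\in\Z$,
\[
\sum_{x\in\Z}\P\big(N(x,t)=j\big)=\sigma\operatorname{Cov}\big(\zeta_j(t),\zeta_0(0)\big)+\sigma^{-1}.
\]
\end{lemma}
\begin{proof}
The gaps $X_{j+1}(t)-X_j(t)-1$ evolve as the zero-range process. At time $0$ they are independent. They have the geometric law of Definition \ref{def:zrp}, except for the gap $j=0$, which is a sum of two independent such variables. The law of the initial gaps thus has density $\sigma(1+\zeta_0)$ with respect to the stationary measure.

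The number of sites $x$ with $N(x,t)=j$ is $X_{j+1}(t)-X_j(t)$. The left-hand side therefore equals $\sigma\E[(1+\zeta_0(0))(1+\zeta_j(t))]$, and $\E[1+\zeta_j]=\sigma^{-1}$.
\end{proof}

Next we rewrite the determinant. Let $I_x$ be the modified Bessel function. For $x\in\Z$, let $B_x=B_{-x}$ be the operator on $L^2(0,t)$ with kernel $e^{-a-b}I_x(2\sqrt{ab})$. Lemma \ref{lem:traces} shows that $\Tr K_x^n=\Tr B_x^n$ for all $x\geq0$ and $n\geq1$. Hence
\begin{equation}\label{eq:dets}
\det(1+\omega K_x)=\det(1+\omega B_x),
\end{equation}
first for small $\omega$ and then for all $\omega$ by analyticity. The advantage of the operators $B_x$ is that they are the angular modes of a single operator in the plane.

\begin{lemma}\label{lem:modes}
We have $0\leq B_x\leq1$, and for $n\geq1$,
\begin{equation}\label{eq:modes}
\Tr B_x^n=\int_{-\pi}^{\pi}\cos(qx)\,\frac{1-p_{n,t}(q)}{\eps(q)}\,\frac{dq}{2\pi}.
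\end{equation}
\end{lemma}
\begin{proof}
Write $z=\sqrt a\,e^{\I\theta}$ and $z'=\sqrt b\,e^{\I\theta'}$. The area element is $\frac12\,da\,d\theta$, and the generating series of the Bessel functions gives
\begin{equation}\label{eq:bessel}
\gamma(z,z')=\frac1\pi\sum_{x\in\Z}e^{-a-b}I_x(2\sqrt{ab})\,e^{\I x(\theta-\theta')}.
\end{equation}
Let $\mathbb D$ be the disc $\{|z|^2\leq t\}$. By \eqref{eq:bessel}, the operator with kernel $\gamma$ on $L^2(\mathbb D)$ acts as $B_x$ on functions of the form $u(a)e^{\I x\theta}$. This operator is the compression of a Gaussian convolution, so it lies between $0$ and $1$. The kernel of $B_x$ is continuous, so $B_x$ is of trace class.

Inserting \eqref{eq:bessel} and integrating over the angles, we obtain
\[
\int_{\mathbb D^n}\gamma(z_1,z_2)\cdots\gamma(z_n,e^{\I q}z_1)\,d^2z_1\cdots d^2z_n=\sum_{x\in\Z}e^{\I qx}\Tr B_x^n.
\]
By Definition \ref{def:loop}, the left-hand side is $(1-p_{n,t}(q))/\eps(q)$. Fourier inversion gives \eqref{eq:modes}.
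\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
Let $G_x(k)=\E\,e^{\I kN(x,t)}$. For $\lambda=\I k$ we have $\omega=-w$. Theorem \ref{thm:IMS}, \eqref{eq:wphi} and \eqref{eq:dets} give
\begin{equation}\label{eq:G}
G_x(k)=e^{\I\varphi x}\,(1-w)^{|x|/2}\det(1-wB_x),\qquad x\in\Z.
\end{equation}
The determinant lies in $[0,1]$. Hence $\sum_xG_x(k)$ converges uniformly for $k$ away from $0$.

Let $\psi$ be a smooth $2\pi$-periodic function that vanishes near $0$, and let $\psi_j=\int_{-\pi}^\pi\psi(k)e^{\I kj}dk$. Then $\sum_j|\psi_j|<\infty$ and $\sum_j\psi_j=0$. By Lemma \ref{lem:gaps} and Fubini's theorem,
\[
\int_{-\pi}^\pi\psi(k)\sum_xG_x(k)\,dk=\sum_j\psi_j\sum_x\P\big(N(x,t)=j\big)=\sigma\int_{-\pi}^\pi\psi(k)S(k,t)\,dk.
\]
By continuity,
\begin{equation}\label{eq:SG}
S(k,t)=\sigma^{-1}\sum_{x\in\Z}G_x(k),\qquad k\neq0.
\end{equation}

We have $\log\det(1-wB_x)=-\sum_n\frac{w^n}{n}\Tr B_x^n$. By \eqref{eq:modes}, this shows that $\det(1-wB_0)=\Delta$. If $w=1$, only the term $x=0$ contributes to \eqref{eq:SG}, and the proof is complete.

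Assume $w<1$. For integer $x$, the Fej\'er kernel identity reads $\int_{-\pi}^\pi\frac{1-\cos qx}{\eps(q)}\frac{dq}{2\pi}=|x|/2$. Together with \eqref{eq:modes}, it gives
\[
\int_{-\pi}^\pi(1-\cos qx)\,\nu(q)\,dq=\sum_{n\geq1}\frac{w^n}{n}\Big(\frac{|x|}2-\Tr B_0^n+\Tr B_x^n\Big).
\]
In other words,
\[
\Delta\;\E\,e^{\I xQ}=(1-w)^{|x|/2}\det(1-wB_x),\qquad x\in\Z.
\]
These Fourier coefficients are summable, so $Q$ modulo $2\pi$ has the continuous density $f(u)=\frac1{2\pi}\sum_xe^{\I ux}\,\E\,e^{\I xQ}$. Comparing with \eqref{eq:G} and \eqref{eq:SG} concludes the proof.
\end{proof}

Both asymptotic regimes require a pointwise version of Chernoff's bound.

\begin{lemma}\label{lem:tilt}
Let $t\geq1$ and $t^{-1/2}\leq r\leq\pi$. Then $Q^r$ has a continuous density $g_r$. With an absolute constant $C$, for all $h\geq0$ and $u\in\R$,
\[
g_r(u)\leq C\big(\sqrt t+w^{-1}\big)\,e^{-h|u|}\;\E\,e^{hQ^r}.
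\]
\end{lemma}
\begin{proof}
By symmetry we may take $u\geq0$. Tilt the law of $Q^r$ by $e^{hQ^r}$. The characteristic function of the tilted law has modulus
\[
\exp\Big(-\int_{|q|\leq r}(1-\cos qx)\cosh(hq)\,\nu(q)\,dq\Big).
\]
For $|q|\leq t^{-1/2}$, the term $n=1$ of \eqref{eq:nu} gives $\nu(q)\geq w/(2\pi eq^2)$. The modulus is thus at most $e^{-cw|x|}$ for $|x|\geq\sqrt t$. By Fourier inversion, the tilted law has a continuous density bounded by $C(\sqrt t+w^{-1})$.
\end{proof}

Every density considered below is a convolution with one of the $g_r$, up to scaling. It is therefore continuous, and inequalities between such densities hold at every point.

\section{Long wavelengths}\label{sec:long}

In this section $k>0$ is small, and
\[
\ell=\log(1/k),\qquad\tau=Dk^2t\geq\ell,\qquad n_0=\sqrt{\tau/\ell}\geq1,\qquad a=w\sqrt t.
\]
We first record some elementary estimates. Taking $n=\lceil n_0\rceil$ gives $H\leq2n_0\ell$. Treating $n=1$ and $n\geq2$ separately gives $H\geq n_0\ell$. From \eqref{eq:wphi},
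\begin{equation}\label{eq:orders}
\varphi=\sigma k\,(1+O(k^2)),\qquad ck^2\leq w\leq Ck^2,\qquad\sqrt t=\frac{n_0\sqrt\ell}{\sigma k},\qquad c\leq\frac{a}{kn_0\sqrt\ell}\leq C.
\end{equation}
From \eqref{eq:pbounds} and \eqref{eq:nu},
\begin{equation}\label{eq:Mbounds}
M(s)\geq\frac{a\,e^{-s^2}}{2\pi s^2}\quad\text{for }|s|\leq\pi\sqrt t,\qquad\int s^2M(s)\,ds\leq C\sqrt t\sum_{n\geq1}w^n\sqrt n\leq Ca.
\end{equation}

\begin{proposition}\label{prop:long}
For $k$ small enough and all $\tau\geq\ell$, we have $\big|\log(\Delta f(\varphi))+H\big|\leq Cn_0\log\ell$.
\end{proposition}

Since $|\log\Delta|\leq Ca\leq n_0$, it suffices to estimate $f(\varphi)$.

\subsection{Lower bound}
Let $n$ attain the minimum in $H$. The bound $H\leq2n_0\ell$ implies $n_0/2\leq n\leq3n_0$. We force the walk to make $n$ jumps of nearly equal size.

Let $u=\sqrt t\,\varphi/n$. By \eqref{eq:orders}, $\sqrt\ell/4\leq u\leq3\sqrt\ell$ and $nu^2=\tau/n+O(n)$. By \eqref{eq:Mbounds}, we have $M\geq M_0$, where
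\[
M_0(s)=b\,e^{-s^2}\one_{[u/2,\,3u/2]}(s),\qquad b=ca/\ell,
\]
and $c$ is small enough. Write $Y=Y_0+Y_1$, where $Y_0$ is compound Poisson with intensity $M_0$ and $Y_1$ is independent of $Y_0$. We have $|\E Y_1|=\E Y_0\leq Ca$ and $\operatorname{Var}Y_1\leq Ca$. Hence $\E Y_1^2\leq Ck\sqrt\ell\,n^2$, and
\[
\P\big(|Y_1|\leq n/\ell\big)\geq1/2.
\]

Let $|s-nu|\leq n/\ell$. On the interval $[s/n-1/\ell,\,s/n+1/\ell]$ we have $M_0\geq be^{-u^2-1}$. The $n$-fold convolution of $\one_{[-1/\ell,1/\ell]}$ is symmetric and unimodal, has mass $(2/\ell)^n$, and is supported in $[-n/\ell,n/\ell]$. Its value at $0$ is thus at least $(2/\ell)^{n-1}/n$. Therefore
\[
M_0^{*n}(s)\geq b^ne^{-nu^2-n}(2/\ell)^{n-1}/n.
\]
The total mass of $M_0$ is at most $Ca$, and $b^n/n!\geq(b/n)^n\geq(ck/\sqrt\ell)^n$. Keeping only the event that $Y_0$ has exactly $n$ jumps, the density of $Y$ at $nu$ is at least
\[
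\frac12\,\frac{e^{-Ca}}{n!}\,\inf_{|s-nu|\leq n/\ell}M_0^{*n}(s)\geq k^ne^{-\tau/n}\ell^{-Cn}.
\]
The density of $Q$ at $\varphi$ is $\sqrt t\geq1/k$ times this density. We conclude that
\[
f(\varphi)\geq k^{n-1}e^{-\tau/n}\ell^{-Cn}\geq e^{-H-Cn_0\log\ell}.
\]

\subsection{Upper bound}
Call a jump large if $|q|>t^{-1/2}$. Let $Q_0$ be the sum of the other jumps, let $g_0$ be its density, and set $h=5\sqrt\ell$. For $|s|\leq1$ we have $\cosh(hs)-1\leq s^2e^h$. Since $k\sqrt\ell\,e^h\to0$, \eqref{eq:orders} and \eqref{eq:Mbounds} give
\begin{equation}\label{eq:smalljumps}
\E\,e^{h\sqrt t\,Q_0}\leq\exp(Cae^h)\leq e^{n_0}.
\end{equation}

\medskip\noindent\emph{No large jump.} By Lemma \ref{lem:tilt} and \eqref{eq:smalljumps}, this event contributes to $f(\varphi)$ at most
\[
\sum_{j\in\Z}g_0(\varphi+2\pi j)\leq Cn_0k^{-2}e^{n_0}e^{-h\sqrt t\,\varphi}.
\]
Here $h\sqrt t\,\varphi=5n_0\ell(1+O(k^2))$, while $H+2\ell\leq4n_0\ell$. The contribution is therefore at most $e^{-H}$.

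\medskip\noindent\emph{At least one large jump.} Let $f_1$ be the density, on this event, of the sum of the large jumps modulo $2\pi$. By \eqref{eq:pbounds}, their intensity is at most
\[
\psi(q)\sum_{j\geq1}w^je^{-t\eps(q)/j},\qquad\text{where}\quad\psi(q)=\frac{\one_{|q|>t^{-1/2}}}{2\pi\eps(q)}.
\]
We have $\|\psi\|_\infty\leq Ct$ and $\|\psi\|_1\leq C\sqrt t$. Hence the $r$-fold convolution of $\psi$ on the circle is at most $\sqrt t\,(C\sqrt t)^r$.

The function $\sqrt{\eps(q)}=|1-e^{\I q}|$ is subadditive. If $q_1+\dots+q_r=u$ modulo $2\pi$ and $j_1+\dots+j_r=m$, the Cauchy--Schwarz inequality thus gives $\sum_i\eps(q_i)/j_i\geq\eps(u)/m$. It follows that
\[
f_1(u)\leq\sqrt t\sum_{m\geq1}e^{-t\eps(u)/m}\sum_{r=1}^m\binom{m-1}{r-1}w^{m-r}\frac{(Ca)^r}{r!}.
\]
By \eqref{eq:orders} and the inequality $n_0^r/r!\leq e^{n_0}$, the inner sum is at most $e^{n_0}(Ck\sqrt\ell)^m$. With $\ell'=\ell-\log\ell$, this is at most $e^{n_0}2^{-m}e^{-m\ell'}$. We obtain
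\[
f_1(u)\leq\sqrt t\,e^{n_0}\exp\Big(-V\big(\sqrt{t\eps(u)}\,\big)\Big),\qquad V(v)=\min_{m\geq1}\Big\{\frac{v^2}m+m\ell'\Big\}.
\]

Comparing an optimal $m$ with $m+1$ gives $v^2\leq m(m+1)\ell'$, so that $2v/m\leq3\sqrt\ell$. The function $V$ is therefore $h$-Lipschitz on $[0,\infty)$. Moreover $\sqrt{t\eps(\varphi-Q_0)}$ differs from $\sqrt{t\eps(\varphi)}$ by at most $\sqrt t\,|Q_0|$. Using \eqref{eq:smalljumps} and the symmetry of $Q_0$, the contribution to $f(\varphi)$ is
\[
\E f_1(\varphi-Q_0)\leq2\sqrt t\,e^{2n_0}\exp\Big(-V\big(\sqrt{t\eps(\varphi)}\,\big)\Big).
\]
Finally $t\eps(\varphi)=\tau(1+O(k^2))$, so that
\[
V\big(\sqrt{t\eps(\varphi)}\,\big)\geq\Big(1-\frac{\log\ell}\ell\Big)(H+\ell)\geq H+\ell-3n_0\log\ell.
\]
Since $\sqrt t\leq e^{\ell+Cn_0\log\ell}$, we get $f(\varphi)\leq e^{-H+Cn_0\log\ell}$. This completes the proof of Proposition \ref{prop:long}.\qed

\section{Computation of the decay rate}\label{sec:rate}

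In this section $w$ and $\varphi$ are fixed and $t\to\infty$. The asymptotics of $\Delta$ agree with those found in \cite{DG09,IMS21}. We include a short proof that covers all $w\leq1$.

\begin{lemma}\label{lem:Delta}
For $0<w\leq1$, we have $t^{-1/2}\log\Delta\to-\Li_{3/2}(w)/\sqrt\pi$.
\end{lemma}
\begin{proof}
Set $q=s/\sqrt t$ in \eqref{eq:Delta}. By Lemma \ref{lem:loop}, \eqref{eq:dom} and dominated convergence, the $n$-th integral divided by $\sqrt t$ tends to
\[
\int_\R\frac{1-e^{-s^2/n}}{2\pi s^2}\,ds=\frac1{\sqrt{\pi n}}.
\]
It is bounded by $C/\sqrt n$, so we may sum over $n$.
\end{proof}

From now on $w<1$. Set
\[
y_*=2\sqrt\beta,\qquad J(q)=2\sqrt{\beta\eps(q)}=4\sqrt\beta\,|\sin(q/2)|,\qquad\mathcal I=\min_{q\in\R}\{\Lambda^*(\varphi-q)+J(q)\}.
\]
The function $J$ is $2\pi$-periodic and subadditive. The function $\Lambda^*$ is nonnegative and Lipschitz, and $\Lambda^*(u)\geq y_*|u|-\Lambda(y_*)$.

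\begin{proposition}\label{prop:ldp}
We have $t^{-1/2}\log f(\varphi)\to-\mathcal I$.
\end{proposition}

\subsection{Estimates on the jump rates}
We first show that $J$ is the cost of a macroscopic jump. For each $\theta\in(0,1)$, $t\geq1$ and $0<|q|\leq\pi$,
\begin{equation}\label{eq:nubounds}
c\,t^{-1/2}e^{-\sqrt t\,J(q)}\leq\nu(q)\leq C_\theta\,q^{-2}e^{-(1-\theta)\sqrt t\,J(q)}.
\end{equation}
For the lower bound, keep the term $n=\lceil\sqrt{t\eps(q)/\beta}\,\rceil$ in \eqref{eq:nu}. It satisfies $n\leq C\sqrt t$ and $n\beta+t\eps(q)/n\leq\beta+\sqrt t\,J(q)$. For the upper bound, use \eqref{eq:pbounds} and the inequality
\[
n\beta+t\eps(q)/n\geq\theta n\beta+(1-\theta)\sqrt t\,J(q).
\]

For the small jumps, Lemma \ref{lem:loop} gives, for each $s\neq0$,
\begin{equation}\label{eq:Mlimit}
t^{-1/2}M(s)\longrightarrow\mu(s):=\frac1{2\pi s^2}\sum_{n\geq1}\frac{w^n}ne^{-s^2/n},\qquad\text{with}\quad t^{-1/2}M(s)\leq\frac{C}{s^2}.
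\end{equation}
A Gaussian integration gives
\[
\int_\R s^2\cosh(ys)\,\mu(s)\,ds=\frac1{2\sqrt\pi}\sum_{n\geq1}\frac{(we^{y^2/4})^n}{\sqrt n}.
\]
Integrating twice in $y$ and comparing with \eqref{eq:Lambda}, we find
\begin{equation}\label{eq:cumulant}
\int_\R(\cosh(ys)-1)\,\mu(s)\,ds=\begin{cases}\Lambda(y)&\text{if }|y|\leq y_*,\\+\infty&\text{if }|y|>y_*.\end{cases}
\end{equation}

\subsection{Lower bound}
Fix $A\geq1$ and let $r=A/\sqrt t$. By \eqref{eq:Mlimit}, for every $y\in\R$,
\[
t^{-1/2}\log\E\,e^{y\sqrt t\,Q^r}\longrightarrow\Lambda_A(y):=\int_{|s|\leq A}(\cosh(ys)-1)\,\mu(s)\,ds.
\]
The limit is finite and smooth on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}, $Q^r$ satisfies a large deviation principle at speed $\sqrt t$. Its rate function is the Legendre transform $\Lambda_A^*$.

By \eqref{eq:Mlimit}, the jumps with $|q|>r$ have total intensity at most $C\sqrt t/A$, where $C$ does not depend on $A$. Consider the event that there is exactly one such jump. Fix $q\notin2\pi\Z$ and $\delta>0$ such that $[q-\delta,q+\delta]$ does not meet $2\pi\Z$. Extending $\nu$ periodically, we have for large $t$
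\[
f(\varphi)\geq e^{-C\sqrt t/A}\;\P\big(|Q^r-(\varphi-q)|<\delta\big)\inf_{|q'-q|\leq\delta}\nu(q').
\]
Using \eqref{eq:nubounds} and then letting $\delta\to0$, we obtain
\[
\liminf_{t\to\infty}t^{-1/2}\log f(\varphi)\geq-C/A-\Lambda_A^*(\varphi-q)-J(q).
\]

As $A\to\infty$, the continuous functions $y\mapsto yu-\Lambda_A(y)$ decrease and have compact superlevel sets. Their maxima thus converge to the maximum of their limit, which is $\Lambda^*(u)$ by \eqref{eq:cumulant}. The lower limit is therefore at least $-\Lambda^*(\varphi-q)-J(q)$ for all $q\notin2\pi\Z$. By continuity in $q$, it is at least $-\mathcal I$.

\subsection{Upper bound}
Fix $\theta\in(0,1/3)$. Choose $r\in(0,\pi)$ such that $J(q)\geq(1-\theta)y_*|q|$ for $|q|\leq r$, and write $Q=Q^r+R$.

By \eqref{eq:nubounds}, we have $t^{-1/2}M(s)\leq Cs^{-2}e^{-(1-\theta)^2y_*|s|}$ for $|s|\leq r\sqrt t$. Since $(1-\theta)^2>1-2\theta$, dominated convergence gives
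\[
t^{-1/2}\log\E\,e^{y\sqrt t\,Q^r}\longrightarrow\Lambda(y),\qquad\text{uniformly for }|y|\leq(1-2\theta)y_*.
\]
For $u\in\R$, let $y_u$ attain the maximum that defines $\Lambda^*(u)$. We apply Lemma \ref{lem:tilt} with $h=(1-2\theta)|y_u|\sqrt t$. By convexity, $\Lambda((1-2\theta)y_u)\leq(1-2\theta)\Lambda(y_u)$. Hence
\begin{equation}\label{eq:gr}
g_r(u)\leq\exp\big(-(1-2\theta)\sqrt t\,\Lambda^*(u)+o(\sqrt t)\big),\qquad\text{uniformly in }u\in\R.
\end{equation}

The variable $R$ is compound Poisson. By the subadditivity of $J$ and \eqref{eq:nubounds},
\begin{equation}\label{eq:R}
\E\,e^{(1-3\theta)\sqrt t\,J(R)}\leq\exp\Big(\int_{r<|q|\leq\pi}e^{(1-3\theta)\sqrt t\,J(q)}\,\nu(q)\,dq\Big)\leq C.
\end{equation}

We have $f(\varphi)=\sum_{j\in\Z}\E\,g_r(u_j)$, where $u_j=\varphi+2\pi j-R$. Since $J$ is periodic, $\Lambda^*(u_j)\geq\mathcal I-J(R)$. So \eqref{eq:gr} yields
\[
f(\varphi)\leq e^{-(1-3\theta)\sqrt t\,\mathcal I+o(\sqrt t)}\;\E\Big[e^{(1-3\theta)\sqrt t\,J(R)}\sum_{j\in\Z}e^{-\theta\sqrt t\,\Lambda^*(u_j)}\Big].
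\]
The function $\Lambda^*$ is nonnegative and grows linearly, so the sum over $j$ is bounded uniformly in $R$ and $t\geq1$. By \eqref{eq:R}, the upper limit of $t^{-1/2}\log f(\varphi)$ is at most $-(1-3\theta)\mathcal I$. Letting $\theta\to0$ completes the proof of Proposition \ref{prop:ldp}.\qed

\appendix
\section{The Bessel form of the kernel}\label{app:traces}

Related expressions for exclusion processes, in terms of Laguerre-type kernels, can be found in \cite{BO17}. We prove the identity that we need directly.

\begin{lemma}\label{lem:traces}
For all integers $x\geq0$ and $n\geq1$, we have $\Tr K_x^n=\Tr B_x^n$.
\end{lemma}
\begin{proof}
Set $\xi=v/(1+v)$, so that $v$ also runs over a small contour around $0$. Then
\[
\xi+\frac1\xi-2=\frac1v-\frac1{1+v},\qquad\xi\xi'+1-2\xi'=\frac{1+v-v'}{(1+v)(1+v')},\qquad d\xi=\frac{dv}{(1+v)^2}.
\]
With the convention $v_{n+1}=v_1$, regrouping the factors around the cycle gives
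\[
\Tr K_x^n=\oint\prod_{i=1}^n\kappa(v_i,v_{i+1})\,dv_i,\qquad\kappa(v,v')=\Big(\frac{v'}{1+v}\Big)^x\,\frac{e^{t/v'-t/(1+v)}}{1+v-v'}.
\]
We split this kernel as
\[
\kappa(v,v')=\Big(\frac{v'}{1+v}\Big)^x\frac1{1+v-v'}+\int_0^t\frac{(v')^{x-1}e^{a/v'}\,e^{-a/(1+v)}}{(1+v)^{x+1}}\,da.
\]
Both terms are holomorphic in $v$ near $0$, and the first is also holomorphic in $v'$. Expand the product. If the first term is chosen in the factor $\kappa(v_i,v_{i+1})$, then the integrand is holomorphic in $v_{i+1}$ and the integral vanishes. What remains is
\[
\Tr K_x^n=\int_{[0,t]^n}\prod_{i=1}^nL(a_i,a_{i+1})\,da_i,\qquad L(a,b)=\oint\frac{v^{x-1}e^{a/v}e^{-b/(1+v)}}{(1+v)^{x+1}}\,dv,
\]
where $a_{n+1}=a_1$. Returning to the variable $\xi$, we find
\[
L(a,b)=e^{-a-b}\oint\xi^{x-1}e^{a/\xi+b\xi}\,d\xi=\Big(\frac ab\Big)^{x/2}e^{-a-b}I_x(2\sqrt{ab}).
\]
The factors $(a_i/a_{i+1})^{x/2}$ cancel in the product, which leaves $\Tr B_x^n$.
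\end{proof}

\end{document}
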